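# Bisimilarity on Normed PA Is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Process Algebra (PA) combines the sequential composition of BPA with the parallel composition of BPP. On normed systems, bisimilarity is decidable in polynomial time for either operator alone. For the two together, the best upper bound has been nondeterministic doubly exponential time, proved by Hirshfeld and Jerrum in 1999. We lower this bound to NP by showing that every normed PA system has a decomposition base of polynomial size that can be checked in polynomial time.

## I. Introduction

Baeten, Bergstra and Klop [1] proved that strong bisimilarity is decidable on normed BPA. Hirshfeld, Jerrum and Moller then gave polynomial-time algorithms for normed BPA [8] and for its parallel counterpart, normed BPP [9]. Both algorithms rest on unique decomposition into primes, which allows the equivalence to be represented by a small base.

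This method has been extended in two directions. One adds silent actions. Fu [5] decided branching bisimilarity on normed BPA, and He and Huang [6] obtained an exponential-time algorithm from bases for relativized bisimilarities. The matching lower bound is in [17].

The other direction allows both operators at once, which gives PA. A process can now be a sequential and a parallel composition simultaneously. Hirshfeld and Jerrum [7] analysed these *mixed equations* and placed bisimilarity on normed PA in 2-NEXPTIME. Polynomial algorithms were later found for comparing normed BPA with normed BPP [10] and for a class of partially commutative processes [4]. To our knowledge, the bound for normed PA itself has not been improved, and the only lower bound is P-hardness [2]; see [16].

**Theorem 1.** *Strong bisimilarity on normed PA is in NP.*

Normedness is essential unless NP = PSPACE. Without it, the problem is already PSPACE-hard on BPP [15] and EXPTIME-hard on BPA [11].

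The obstacle is that mixed equations come in infinite families with many parameters. Three ideas deal with them.

- We relativize a process to a *counter* $X$ by recording the copies of $X$ that it creates in its labels. Appending $X^m$ then changes only the label of the last step. Iterating this construction explains every equation $F;X^m=M$ between parallel compositions by commutation laws (Section III).
- We factorize sequentially only within the monoid generated by a derivative-closed class of terms. Standard forms then have polynomial size, and only polynomially many exceptional equations remain (Section IV).
- The commutation laws have side conditions that concern all derivatives of a process. We show that polynomially many such conditions suffice and that they can be checked coinductively (Sections V and VI).

The study of mixed equations is due to [7], and Section III overlaps with the structure theory developed there. In particular, Lemma 4 is essentially their division into monomorphic and pumpable equations, and the law in Lemma 3 is a basic pumpable equation. We prove everything in the form needed here. The argument for unique parallel decomposition is that of Milner and Moller [13], and checking a base against the congruence it generates is Caucal's method [3]. The only result used without proof is that equality of words given by straight-line programs is decidable in polynomial time [14]; see also [12].

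## II. Preliminaries

### A. Normed Process Algebra

A *PA system* has finitely many constants and finitely many rules $Y\xrightarrow{a}t$, where $Y$ is a constant, $a$ is an action, and
$$t::=\epsilon\mid Y\mid t;t\mid t\parallel t.$$
The term $\epsilon$ is neutral for both operators. A transition $t\xrightarrow{a}t'$ induces $t;s\xrightarrow{a}t';s$, as well as $t\parallel s\xrightarrow{a}t'\parallel s$ and $s\parallel t\xrightarrow{a}s\parallel t'$.

The system is *normed* if every constant can reach $\epsilon$. The *norm* $|t|$ is the length of a shortest path from $t$ to $\epsilon$. It is additive for both operators.

A *bisimulation* is a relation in which each transition of either member of a pair is matched by an equally labelled transition of the other, leading to a related pair. Given a normed system and terms $t_1,t_2$, we ask whether some bisimulation relates $t_1$ and $t_2$. Throughout, $n$ is the size of this input. Norms of input terms are at most exponential in $n$.

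### B. Processes and Primes

We need a slightly more general setting. Fix a set of labels with integer *weights*. Consider countable labelled transition systems whose states have norms in $\mathbb N$, subject to three conditions:

- a transition lowers the norm by the weight of its label;
- states of norm $0$ have no transitions;
- every other state has a transition of positive weight.

A *process* is a bisimilarity class of such states. The processes over a given label set form a *universe*, which is closed under both compositions. PA terms denote processes of the *basic universe*, where $t\xrightarrow{a}t'$ has label $(a,|t|-|t'|)$ and weight $|t|-|t'|\le1$. This relabelling does not change bisimilarity.

**From now on $PQ$ means $P\parallel Q$. Products, powers, factors and divisibility refer to parallel composition.**

A nonempty process is *composite* if it is a product of two nonempty processes, and *prime* otherwise. It is *final* if it has a transition to $\epsilon$. Final processes are prime.

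A *successor* is reached by one transition, and a *derivative* by zero or more. A *reduction* is a transition of positive weight, and its target is a *reduct*. We say that $P$ *reduces to* $Q$ if zero or more reductions lead from $P$ to $Q$. Let $b(P)$ be the number of reducts of $P$.

**Lemma 1.** *In every universe:*

1. *Every process is a product of primes in exactly one way.*
2. *If $P;K=Q;K$, then $P=Q$. Hence $b(P;K)=b(P)$ for $P\ne\epsilon$.*
3. *For distinct primes $Q_i$ and $k_i\ge1$, we have $b(\prod Q_i^{k_i})=\sum b(Q_i)$. In particular, a process with one reduct is a prime power.*
4. *A composite with a prime successor $Q$ equals $eQ$ for some final $e$.*

Proofs omitted from Sections II and III are in the appendices.

### C. Letters

The *static terms* are the constants and all subterms of $t_1$, $t_2$ and the right-hand sides of rules. The *open terms* are given by
$$A::=s\mid A\parallel A\mid A;s\qquad(s\text{ static}).$$
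Every nonempty open term has the form
$$A_0;s_1;\dots;s_r,\tag{1}$$
where the $s_i$ are static and $A_0$ is a constant or a product of two nonempty terms.

Let $\mathcal D$ be the set of processes denoted by open terms, and let $\mathcal E$ be its closure under sequential composition. Both sets are closed under derivatives, hence under factors. A *letter* is a nonempty element of $\mathcal E$ that is not a sequential composition of two nonempty elements of $\mathcal E$. A letter lies in $\mathcal D$, so by (1) it is composite or denoted by a constant.

**Lemma 2.** *Every $P\in\mathcal E$ is a sequential composition of letters in exactly one way.*

*Proof.* Existence follows by induction on the norm. Suppose $F;G=F';G'$, where $F,F'$ are letters and $|F|\le|F'|$. Reducing $F$ to $\epsilon$ gives $G=F'';G'$ for a derivative $F''$ of $F'$. Cancellation gives $F'=F;F''$, so $F''=\epsilon$. ∎

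We call this factorization the *word* of $P$. A *prefix* of $P$ is the process given by an initial segment of its word.

## III. Relativized Processes and Mixed Equations

### A. Counters

A *counter* is a nonempty process $X$ all of whose successors are powers $X^k$ with $k\ge0$. It is a *token* if only $k\le1$ occurs. A counter is final and is determined by the labels of its transitions. A process is *$X$-free* if $X$ does not divide it.

**Lemma 3.** *For a counter $X$ and every process $P$,*
$$(X^lP);X^m=X^l(P;X^m).$$
*If $P\ne\epsilon$ is $X$-free, then so is $P;X^m$.*

Let $X$ be a counter in a universe $\mathcal U$. The universe $\mathcal U/X$ has labels $(\ell,r)$ with $r\in\mathbb N$. The weight of $(\ell,r)$ is that of $\ell$ plus $r|X|$. We regard an $X$-free process as an element of $\mathcal U/X$ by putting
$$P\xrightarrow{(\ell,r)}P'\quad\text{whenever}\quad P\xrightarrow{\ell}X^rP'\text{ and }P'\text{ is }X\text{-free}.$$

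This map preserves norms and products. It is injective, because multiplying the pairs of a bisimulation in $\mathcal U/X$ by the powers of $X$ gives a bisimulation in $\mathcal U$. Its image is closed under factors, so it also preserves primality.

By Lemma 3, the operation $P\mapsto P;X^m$ has a simple meaning in $\mathcal U/X$ when $P\ne\epsilon$. **It replaces $(\ell,r)$ by $(\ell,r+m)$ on transitions to $\epsilon$ and leaves all other transitions unchanged.**

### B. Words of Composites

In this subsection we work in the basic universe.

**Lemma 4.** *Let $M=F;G$ be composite, with $F,G\ne\epsilon$. Then either $G$ is a power of a process of norm $1$, or*
$$|F|=1,\qquad M=R^k,\qquad G=R^{k-1}R',\tag{2}$$
*where $R$ is prime, $R'\ne\epsilon$ is its only reduct, and its other transitions are self-loops.*

**Lemma 5.** *Let $F,X\in\mathcal E$, with $F\ne\epsilon$ and $|X|=1$. Suppose $F;X^m$ is composite, where $m\ge1$. If $X$ is not a counter, then $m=1$ and $F$ is prime.*

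**Corollary 6.** *A composite $M\in\mathcal E$ lies in $\mathcal D$. Its word has the form $Z;X^m$ or $T;Z;X^m$, where $Z$ is a letter, $|T|=|X|=1$ and $m\ge0$. If $M_0$ is a composite proper prefix of $M$, then $M=M_0;X^j$ for a counter $X$ of norm $1$.*

*Proof.* Apply Lemmas 4 and 5 with $F$ the first letter of $M$. In case (2), apply them again to $G$, which is composite and not a prime power. This gives the form of the word. Each $Z;X^m$ lies in $\mathcal D$, and in case (2) the process $M$ is a power of a factor of $G$. For the last assertion take $F=M_0$. ∎

### C. Tokens and Ranks

The remaining difficulty is the case where both $F$ and $F;X^m$ are composite.

**Lemma 7.** *Let $X$ be a counter in any universe $\mathcal U$, and let $m\ge1$. If $F$ and $F;X^m$ are $X$-free composites, then $F$ has exactly one final derivative in $\mathcal U/X$.*

Fix distinct tokens $u,v$ in some universe. A process $P$ is *$v$-ending* if $v$ is its unique final derivative. Equivalently, $P=P^\circ;v$, where the *stem* $P^\circ$ is obtained by stopping $P$ when it reaches $v$. For such $P$ put
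$$\sigma_uP=(uP^\circ);v.$$

The *chain of length $k\ge1$* is $C_k=\sigma_u^{k-1}v=u^{k-1};v$. Let $\mathcal T_k$ be the set of products of chains of length at most $k$, with $\mathcal T_0=\{\epsilon\}$. These sets are closed under derivatives.

**Definition 1.** A process $P$ has *rank at least $k$* for $(u,v)$ if $P\notin\mathcal T_{k-1}$ and every transition into $\mathcal T_{k-1}$ from a derivative of $P$ outside $\mathcal T_{k-1}$ starts in $C_k\mathcal T_{k-1}$.

The following facts are immediate.

- Rank at least $1$ means $v$-ending, and $C_k$ has rank at least $k$.
- If $P$ has rank at least $k$, then each derivative of $P$ has rank at least $k$ or lies in $\mathcal T_{k-1}$.
- Rank at least $k$ is preserved under multiplication by an element of $\mathcal T_{k-1}$ or by a process of rank at least $k$.

**Lemma 8.** *Chains are prime, and rank at least $k+1$ implies rank at least $k$. If $P$ has rank at least $k$, then so does $\sigma_uP$, and*
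$$\sigma_u(NP)=N\,\sigma_uP\qquad(N\in\mathcal T_k).$$

**Lemma 9.** *Let $Q$ be $v$-ending with $u\nmid Q^\circ$, and let $k$ be largest such that $Q$ has rank at least $k$. Then $Q=NP$, where $N\in\mathcal T_k$, the rank of $P$ is at least $k$, and $\sigma_u^iP$ is prime for every $i\ge1$. Moreover, either $P=C_k$, or $P$ is not a product of chains and neither $u$ nor $v$ divides $P^\circ$.*

Thus $\sigma_u^iQ=N\,\sigma_u^iP$ exhibits all prime factors of $\sigma_u^iQ$ for $i\ge1$. In the next lemma, prime factors are counted with multiplicity.

**Lemma 10.** *There is no $G$ such that $G;u$ has at least two prime factors other than $u$ and $G;v$ has at least two prime factors other than $v$.*

**Theorem 2.** *Under the assumptions of Lemma 7, there are distinct tokens $u,v$ and a process $G$ in $\mathcal U/X$ such that $F$ is $G;u$ and $F;X^m$ is $G;v$ in that universe. At least one of $u,v$ divides $G$.*

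## IV. Standard Terms

### A. The Alphabet and the Exceptional Words

Let $\Lambda$ be the set of letters that occur in words of static terms. It contains every letter of norm $1$, since these are denoted by constants.

**Lemma 11.** *The set $\Lambda$ has $O(n)$ elements. Each is a prefix of a process reached from a static term by at most two transitions.*

*Proof.* Treat the static terms in order of norm. For a static term $t$, fix a reduct $t'$ and, unless it is empty, write it as in (1). The word of $t$ without its first letter is a suffix of the word of $t'$.

The static terms in $t'$ have already been treated. If $A_0$ is composite, then by Corollary 6 its word has at most one letter of norm above $1$. That letter is a prefix of $A_0$ or of its reduct. Hence $t$ contributes at most two new letters of norm above $1$, both of the required kind. ∎

Let $\mathcal H$ be the set of words over $\Lambda$ that are composite and have no composite proper prefix. We call them *exceptional*.

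In the forms of Corollary 6, minimality determines $m$ from the letters involved. Thus $|\mathcal H|=O(n^3)$. If $m\ge2$, the word is $X$-free by minimality and Lemma 3. It then has two prime factors of norm above $m$, so $m\le|Z|$.

### B. Definition of Standard Terms

Introduce a new constant for each letter of $\Lambda$.

**Definition 2.** The *standard term* $\langle P\rangle$ of $P\in\mathcal D$ is defined as follows.

1. If $P$ is composite, with prime decomposition $\prod Q_i^{k_i}$, then $\langle P\rangle=\prod\langle Q_i\rangle^{k_i}$.
2. If $P$ is prime and has a composite prefix, write $P=M;K$ with $M$ the longest such prefix. Then $\langle P\rangle=\langle M\rangle;K$, with $K$ written as a word.
3. Otherwise $\langle P\rangle$ is the word of $P$.

By (1), the words in cases 2 and 3 lie in $\Lambda^*$.

Give the new constant $Z$ a rule $Z\xrightarrow{a}\langle Z'\rangle$ for each transition $Z\xrightarrow{a}Z'$ of the letter. Every term then denotes the intended process, since the intended interpretation is a bisimulation.

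Terms are stored as acyclic graphs, with exponents in binary. In particular, words are stored as straight-line programs. The successors of $t^k$ are listed as $t'\,t^{k-1}$, with $t'$ ranging over the successors of $t$.

Let $\tau(P)$ be the least $s$ such that, whenever $P$ reduces to $Q$, every contiguous subword of the word of $Q$ has a straight-line program of size at most $s$. Put
$$c(P)=b(P)+\tau(P)+\log_2(1+|P|).$$

**Lemma 12.**

1. *The size of $\langle P\rangle$ and the number of its successors are polynomial in $c(P)$ and $n$.*
2. *Passing to a factor or a prefix does not increase $c$. Also $c(P;K)\le c(P)+c(K)+O(1)$, and $c(X^m)=O(\log(m+2))$ for a counter $X$ of norm $1$.*
3. *The value of $c$ is polynomial in $n$ on static terms, on $\Lambda$, on $\mathcal H$, and on their successors.*

*Proof.* (1) The recursion tree of Definition 2 has at most $b(P)$ leaves. At each product, either $b$ decreases or the norm is at least halved. The depth is therefore $O(c(P))$. Each word in the tree costs at most $\tau(P)$. Each letter has polynomially many transitions by Lemma 11.

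(2) This follows from Lemma 1 and the definition of $\tau$.

(3) A reducing rule replaces a constant by a term whose constants have smaller norms. Any sequence of reductions therefore increases the depth of a term by at most $n^2$. Starting within three transitions of a static term, reductions reach only terms (1) with $r$ polynomial in $n$. By Corollary 6, the word of such a term consists of at most two letters, a power of a letter, and polynomially many words of static terms.

A static term reduces to the process that follows its first letter. Its word is therefore described in this way using static terms of smaller norm. This gives one straight-line program of polynomial size for all static words.

It follows that $c$ is polynomial on all processes within three transitions of a static term. Lemma 11 and part 2 give the remaining cases. ∎

### C. Orbits

Fix a counter $X\in\Lambda$ of norm $1$. The *orbit* of a nonempty $X$-free $P\in\mathcal D$ consists of all $Q\in\mathcal D$ such that $Q=P;X^e$ or $P=Q;X^e$ for some $e\ge0$. Its *members* are ordered by norm. An orbit is

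- *simple* if it has at most one composite member;
- *anchored* if it has a composite member and its least member is prime;
- *uniform* if, in $\mathcal U/X$, each member is $v$-ending for some token $v$.

For the rest of the main text, stems, chains, ranks and the operators $\sigma_u$ are taken in $\mathcal U/X$. The rank of $X^lP$ means the rank of its $X$-free part $P$.

The members of a uniform orbit have a common stem $G$. We write $P^v$ for the member with final token $v$, if it belongs to $\mathcal D$, and call it the *member at $v$*. These tokens themselves lie in one orbit and are ordered accordingly.

A token $v\in\mathcal D$ has a reduct that is a power of $X$. Hence $\langle v\rangle=Z;X^e$, where $Z\in\Lambda$ and every rule of $Z$ leads to some $X^r$ or $ZX^r$.

A token $u$ is *removable* from a uniform orbit if $u$ divides $G$ and the member at $u$ exists. By Lemma 3, this member is $u\,((G/u);u)$, where $G/u$ is $G$ with one factor $u$ deleted. *Removing* $u$ means passing to the orbit with stem $G/u$.

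Removing one token leaves every other removable token removable, because $\mathcal D$ is closed under derivatives. Exhaustive removal therefore leads to a unique orbit, the *core*, and removes a unique multiset of tokens. Distinct tokens dividing $G$ give distinct reducts, so there are at most $b(P)$ of them.

**Lemma 13.**

1. *An orbit that is not simple is uniform, and all but at most one of its composite members are at removable tokens. In particular, cores are simple.*
2. *The least composite member of an anchored orbit is in $\mathcal H$.*
3. *If $P^v$ has rank at least $2$ for $(u,v)$, then only the members at $u$ and $v$ can be composite.*

*Proof.* Part 1 is Theorem 2.

For part 2, Corollary 6 shows that a composite prefix of the least member would be a smaller member. So there is no such prefix, and the word of the least member lies in $\Lambda^*$.

For part 3, a composite member at $w\ne v$ reduces to $w^2$. Then $P^v$ has the derivative $w;v$ in $\mathcal U/X$. This derivative is $v$-free and has a transition to $v$. It must be $C_2=u;v$, so $w=u$. ∎

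## V. Decomposition Bases

### A. Derivations

We extend terms by *truncation* $t/m$, defined when $m\le|t|$. It behaves as $t$ until the norm first equals $m$, and then terminates.

The following conditions can be checked syntactically. A *counter constant* is a constant $X$ of norm $1$ all of whose rules lead to powers of $X$. A *token family* over $X$ consists of the terms $Z;X^e$ with $e\ge0$, where every rule of $Z$ leads to some $X^r$ or $ZX^r$, and $Z$ and $X$ have different sets of labels. The last condition says that $Z$ is not a power of $X$, so these terms denote tokens of $\mathcal U/X$.

For tokens $v$ and $w=v;X^m$ of one family, put
$$t[v\to w]=t;X^m,\qquad t[w\to v]=t/m.$$
Relative to a final token $v$, we use the abbreviations
$$\sigma_u^it=\big(u^i\,(t[v\to u])\big)[u\to v],\qquad C_1=v,\qquad C_j=(u^j)[u\to v]\quad(j\ge2).$$

A *statement* is an equation between terms of equal norm, or a *claim* $\rho_k(t;u,v)$ asserting that $t$ has rank at least $k$ for $(u,v)$. For $k=1$ the token $u$ is irrelevant. We omit tokens that are clear from the context. Derivations use the following rules.

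- **(R1)** Equational logic, replacement of equals in claims, and the monoid laws for both compositions, including commutativity of products.
- **(R2)** For a counter constant $X$, the equations $(t;X^m)/m=t$ and $(X^lt);X^m=X^l(t;X^m)$.
- **(R3)** The claim $\rho_k(C_k)$. From $\rho_k(t)$ infer $\rho_k(X^lt)$, $\rho_k(C_j^lt)$ for any $j$, $\rho_k(\sigma_u^it)$, and $\rho_{k'}(t)$ for $1\le k'\le k$.
- **(R4)** From $\rho_1(t;v)$ infer, for any $u,w$ in the family of $v$,
$$\rho_1(t[v\to w];w),\qquad t[v\to w][w\to v]=t,\qquad \sigma_u^i\sigma_w^jt=\sigma_w^j\sigma_u^it.$$
- **(R5)** From $\rho_k(t)$ infer $\sigma_u^i(Nt)=N\,\sigma_u^it$, where $N$ is a product of chains of length at most $k$.

One use of the monoid laws may equate any two compressed presentations of the same word, or of the same multiset, of subterms. By [14], every step can be checked in polynomial time.

The rules are valid for processes. For (R4), let $P$ be $v$-ending, where $v=w;X^m$. Every derivative of $P$ that is not a power of $X$ has norm at least $|v|>m$. Hence $(P/m);X^m=P$, and $P/m$ is $w$-ending with the same stem. The abbreviations therefore denote the operations of Section III, and the operators $\sigma$ commute because they multiply the stem. The other rules follow from Lemmas 3 and 8 and the facts after Definition 1.

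### B. Bases

**Definition 3.** A *decomposition base* consists of a normed extension of the given system by new constants, a finite set of statements called *hypotheses*, and derivations from the hypotheses that establish the following.

1. For each hypothesis $t=t'$, every transition of either side is matched by an equally labelled transition of the other, and the two successors are derivably equal.
2. For each hypothesis $\rho_k(t;u,v)$, the claim $\rho_k(t';u,v)$ is derivable for every successor $t'$ of $t$. We also require $|t|\ge|C_k|$.

**Proposition 14.** *Every equation derivable from a decomposition base is true.*

*Proof.* Let $\sim_0$ be equality of norms. Let $P\sim_{j+1}Q$ mean that the norms are equal and that the transitions of $P$ and $Q$ match up to $\sim_j$. Each $\sim_j$ is a congruence for both compositions and for truncation.

An equation *holds at level $j$* if its sides are related by $\sim_j$. A claim about $t$ holds at level $j$ if it is true of some process $P\sim_jt$. The rules are valid, so they preserve truth at each level.

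All hypotheses hold at level $0$. For a claim, take $P=C_kX^l$ with suitable $l$.

Suppose all hypotheses hold at level $j$. Then so do all derivable statements. By condition 1, the assumed equations hold at level $j+1$. For an assumed claim $\rho_k(t)$, condition 2 gives, for each successor $t'$, a process $P_{t'}\sim_jt'$ of rank at least $k$. Let $P$ have the corresponding transitions to these processes. Then $P\sim_{j+1}t$, and $P$ has rank at least $k$ because all its successors do.

Thus derivable equations hold at every level. Terms are finitely branching, so this implies bisimilarity. ∎

## VI. Description of the Algorithm

The algorithm runs for polynomially many steps and does the following.

1. Guess a decomposition base and a derivation of $t_1=t_2$ from it.
2. Check the derivations and the conditions of Definition 3.
3. Accept if all checks succeed.

By Proposition 14, it accepts only bisimilar terms. It remains to construct a base of polynomial size.

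We use the new constants of Section IV. The equations that we assume are

- **(H1)** $t=(\text{the word of }t)$, for every static term $t$;
- **(H2)** $H=\langle H\rangle$, for every word $H\in\mathcal H$.

If $t_1$ and $t_2$ are bisimilar, they have the same word, so (H1) yields $t_1=t_2$. The work lies in meeting Definition 3.

### A. Reduction to Links

For a fixed counter $X$, write $t\approx t'$ for the equation $t;X^e=t'$ or $t=t';X^e$, as dictated by the norms. Rule (R2) permits cancellation of $X^e$, so derivability of $\approx$ is transitive.

A *link* between members $P,Q$ of an orbit is the equation $\langle P\rangle\approx\langle Q\rangle$. In a uniform orbit, a link yields $\langle P^w\rangle=\langle P^v\rangle[v\to w]$. Conversely, this equation and $\rho_1(\langle P^v\rangle;v)$ yield the link.

**Lemma 15.** *Let $P$ and $P;K$ lie in $\mathcal D$, with $K\in\Lambda^*$. Then $\langle P\rangle;K=\langle P;K\rangle$ is derivable in $O(1+b(P;K))$ steps from (H2) and at most one link between two composites.*

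*Moreover, the following can be derived in $O(1)$ steps without claims: any link in a simple orbit, and a link from any prime member to some composite member, if the orbit has one.*

*Proof.* Let $M$ be the longest composite prefix of $P;K$. If there is none, or if $M$ is a prefix of $P$, the equation holds by associativity.

Otherwise let $M_0$ be the longest composite prefix of $P$. If $P$ has none, let $M_0$ be the shortest composite prefix of $P;K$, which is then in $\mathcal H$. In both cases, $O(1)$ steps rewrite $\langle P\rangle;K$ as $\langle M_0\rangle$ followed by a word.

If $M_0=M$, we are done. Otherwise Corollary 6 gives $M=M_0;X^m$ for a counter $X$, and we must derive $\langle M_0\rangle;X^m=\langle M\rangle$. Write $M_0=X^lP_0$ with $P_0$ being $X$-free.

- If $l=0$, the equation is a link between composites.
- If $P_0=\epsilon$, it is an instance of (R2).
- Otherwise (R2) reduces it to $\langle P_0\rangle;X^m=\langle P_0;X^m\rangle$. Since $b(P_0)<b(M_0)$, induction applies.

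The word $X;\dots;X$ and the power $X^m$ are identified by (R2) and repeated doubling. We count this conversion, which has length $O(\log m)$, as one step.

For the last assertions, note that when $K$ is a power of $X$ and $M_0\ne M$, both are composite members of the orbit of $P$. This cannot happen in a simple orbit. It also cannot happen when we link a prime member to the greatest composite member below it or, if there is none, to the least composite member above it. ∎

### B. Admissible Claims

**Definition 4.** The following claims are *admissible*.

- *Type I.* The claim $\rho_1(\langle P\rangle;v)$, where $P\ne v$ is the member at $v$ of a core and the orbit of $vP$ is anchored.
- *Type II.* The claim $\rho_k(\langle P^u\rangle[u\to v];u,v)$, where $P=P^v$ is not a product of chains, $u\nmid P^\circ$, and $\sigma_uP$ is prime. Here $k$ is the largest number such that $P$ has rank at least $k$ and the orbit of $\sigma_u(C_kP)$ has members at both $u$ and $v$. We require $k\ge2$.

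We call $P$ in type I, and $P^u$ in type II, the *subject* of the claim.

**Lemma 16.** *There are polynomially many subjects. Each is obtained from an element of $\mathcal H$ by deleting one factor and moving within orbits.*

*Proof.* For type I, Lemma 13(2) shows that the orbit of $vP$ contains some $H\in\mathcal H$. Given $H$ and $X$, there are at most $b(H)$ choices for $v$.

For type II, first suppose $v<u$. By Lemma 13(3), the only composite member of the orbit of $\sigma_uP$ is $uP^u$. This orbit is anchored, so $uP^u\in\mathcal H$.

Now suppose $u<v$. The process $P$ is $v$-free, since $\sigma_uP$ is prime. Hence $C_kP$ is a $v$-free composite. We show that $u$ does not divide its stem.

Otherwise Lemma 9 gives $C_kP=N\,\sigma_u^iP_0$ with $i\ge1$, where $N$ is a product of chains. Since $P$ is not a product of chains, $P=N'\,\sigma_u^iP_0$ for a factor $N'$ of $N$. Lemma 8 gives $P=\sigma_u^i(N'P_0)$, contrary to $u\nmid P^\circ$.

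By Lemmas 10 and 13(3), the orbit of $C_kP$ has no other composite member. It has a member at $u<v$, so it is anchored and $C_kP\in\mathcal H$. The choice of the factor $C_k$ determines $u$, $v$ and $P$. ∎

### C. Deriving Links

In the next three lemmas, derivations use (H2) and admissible claims. Their number of steps is polynomial in the value of $b$ on the orbit concerned.

**Lemma 17.** *Let $Q=Q^v$ be a composite member of a uniform orbit, with $v\nmid Q$. If $u$ is removable, then $Q^v$ and $Q^u$ can be linked.*

*Proof.* We have $u\ne v$. By Lemma 9,
$$Q=\sigma_u^i(NP)=N\,\sigma_u^iP,$$
where $i\ge1$, the process $\sigma_u^iP$ is prime, and $u\nmid(NP)^\circ$. Thus $N\ne\epsilon$, and its longest chain has some length $k\ge2$.

Consider the orbits of $P$, of $NP$, of $\sigma_u^iP$, and of the chains in $N$. They have members at $u$ and $v$, which are derivatives of $Q^u$ and $Q^v$. Each of these orbits is simple by Lemma 13(3). Indeed, either its member at $v$ is prime, or its stem is divisible by neither token and Lemma 10 applies.

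Lemma 15 therefore identifies the standard terms of these chains with the terms $C_j$. It also yields
$$\langle\sigma_u^iP\rangle=\sigma_u^i\langle P\rangle,\qquad
\langle Q^u\rangle=u^i\,\big(\langle NP\rangle[v\to u]\big).$$

The claim $\rho_k(\langle P\rangle)$ follows from (R3) if $P$ is a chain. Otherwise it follows from a claim of type II, because $\sigma_u(C_kP)$ is a derivative of $Q$. Rule (R5) now gives
$$\langle Q\rangle=N\,\sigma_u^i\langle P\rangle=\sigma_u^i\langle NP\rangle=\langle Q^u\rangle[u\to v].$$
Rules (R3) and (R4) give $\rho_1(\langle Q^u\rangle;u)$, and the link follows. ∎

**Lemma 18.** *Let a core have stem $G$. Suppose that, for some token $v\in\mathcal D$ of its family, the orbit with stem $vG$ has a member below $v$. Then $\rho_1(\langle P\rangle)$ is derivable for every member $P$ of the core.*

*Proof.* The core is simple, so it suffices to treat one member. If $G=\epsilon$, use (R3). If the orbit with stem $vG$ is anchored, use a claim of type I.

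Otherwise the least member of that orbit is composite and lies at a token $w<v$. The core has members at $w$ and $v$, so neither token divides $G$. Lemma 9 for the pair $(v,w)$ gives $P^w=NP_0$, with $\sigma_vP^w=N\,\sigma_vP_0$.

Since $\sigma_vP^w$ is a $w$-free composite, the longest chain in $N$ has some length $k\ge2$. As in Lemma 17, the claim $\rho_k(\langle P_0\rangle;v,w)$ follows from (R3) or from a claim of type II. Multiplying by the chains of $N$ and lowering the rank gives $\rho_1(\langle P^w\rangle;w)$. ∎

**Lemma 19.** *If $\rho_1$ is derivable for the members of the core of a uniform orbit, then it is derivable for the members of the orbit. Any two members of any orbit can be linked.*

*Proof.* By Lemmas 15 and 17, if an orbit has a removable token, then each member can be linked to the member at some removable token.

Let $P$ be a member of the core, and suppose $\rho_1(\langle P\rangle)$ has been derived. Let $u_1^{i_1}\cdots u_r^{i_r}$ be the multiset of tokens removed on the way to the core. By induction on $r$, we derive for each member $Q$ of the orbit
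$$\langle Q\rangle\approx\sigma_{u_1}^{i_1}\cdots\sigma_{u_r}^{i_r}\langle P\rangle.\tag{3}$$

For $r=0$, the orbit is simple. Otherwise link $Q$ to a member $u_j^{i_j}Q'$, where the orbit of $Q'$ results from removing all copies of $u_j$. Apply the induction hypothesis to $Q'$ and multiply by $u_j^{i_j}$. This gives (3) with $\sigma_{u_j}^{i_j}$ outermost, and (R4) moves that operator to its place. Rules (R3) and (R4) provide $\rho_1$ for all the terms involved, including $\langle Q\rangle$.

For the second assertion, we may assume that the orbit is not simple. Link the two members to members at removable tokens $u\le v$. If $u=v$, we are done. Otherwise the member at $u$ has a derivative with stem $vP^\circ$. Lemma 18 supplies $\rho_1(\langle P\rangle)$, and (3) links the two members. ∎

### D. The Correctness of the Construction

**Theorem 3.** *There is a decomposition base of size polynomial in $n$ whose hypotheses include (H1).*

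*Proof.* We first note how to *standardize* a successor of a static term, of a standard term, or of a word in (H1) or (H2). We work upwards through the term.

Replace static subterms by their words, using (H1). The monoid laws give $\langle P\rangle\langle Q\rangle=\langle PQ\rangle$. Lemmas 15 and 19 give $\langle P\rangle;K=\langle P;K\rangle$, including the case $P=\epsilon$. All processes treated in this way lie in $\mathcal D$, because $\mathcal D$ is closed under derivatives and products.

The base is built in two stages. One subject of type II may occur with exponentially many tokens $v$, and the first stage determines which of them are needed.

*First stage.* Assume (H1), (H2) and all claims of type I. Include the following derivations.

1. Standardize the successors of both sides of (H1) and (H2). These equations are true, so matching successors receive the same standard term. This meets condition 1 of Definition 3.
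2. Standardize the successors of $\langle P\rangle$ for every subject $P$.
3. Verify each claim $\rho_1(\langle P\rangle;v)$ of type I. A successor of $P$ is $X^rP'$ with $P'$ nonempty and $X$-free. The orbit of $vP$ is anchored, so it has a member below $v$. The same then holds with $P$ replaced by $P'$, or by the member at $v$ of the core of $P'$. Lemmas 18 and 19 and rule (R3) give $\rho_1(\langle X^rP'\rangle;v)$.
4. For each subject $P^u$ of type II and each of its successors, take the orbit of the successor's $X$-free part, and the orbit obtained from it by removing all copies of $u$. In each of these orbits, link all pairs of composite members.

By Lemmas 13 and 16, these are polynomially many derivations. They therefore use claims of type II for only polynomially many triples $(X,u,v)$.

*Second stage.* Assume all claims of type II for these triples. By Lemma 16 there are polynomially many. We verify them without introducing another triple.

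Consider such a claim, with $P=P^v$ and rank bound $k$. Since $P$ is not a product of chains, each of its successors $X^rP'$ has rank at least $k$. By items 2 and 4, Lemma 15 and rule (R2), the successor term is derivably equal to $X^r\langle P'\rangle$. Write $P'=\sigma_u^i(NP_0)$ as in Lemma 9.

- Suppose $P_0$ is a chain. Then $P'$ is a product of chains, one of which has length at least $k$. The orbits of chains are simple, and (R3) gives the claim.
- Suppose $P_0$ is not a chain. Then $P_0$ is a derivative of $P$ outside $\mathcal T_{k-1}$, so it has rank at least $k$. The process $\sigma_u(C_kP_0)$ is a derivative of $\sigma_u(C_kP)$, so its orbit has members at $u$ and $v$. Hence a claim of type II for the same triple gives $\rho_k(\langle P_0\rangle)$. Rule (R3) gives $\rho_k(\sigma_u^i\langle NP_0\rangle)$. Item 4 and Lemma 15 give $\sigma_u^i\langle NP_0\rangle=\langle P'\rangle$.

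This meets condition 2 of Definition 3. The norm requirement holds because all assumed claims are true.

*Size.* Start from the static terms, $\Lambda$, $\mathcal H$ and their successors. Every process whose standard term is used above is obtained from these by polynomially many operations of three kinds: taking a factor, taking a prefix, and appending a power of a counter.

This includes the successors of subjects. A transition of a subject to a process with nonempty $X$-free part lifts through the operations of Lemma 16 to a transition of the element of $\mathcal H$.

The appended exponents are bounded by norms of tokens already present, so they have polynomially many bits. Lemma 12 now bounds the sizes of all standard terms, the numbers of their successors, and the values of $b$ that govern the lengths of the derivations. ∎

### E. The Time Complexity

By Theorem 3, bisimilar terms have a certificate of polynomial size, including the lists of successors required by Definition 3. Norms can be computed in polynomial time, and so can the check of each derivation step. Together with Proposition 14, this proves Theorem 1.

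## VII. An Example

Let $a$ and $b$ denote constants that perform the action of the same name and terminate. Put $D=b;(b\parallel a)$. For every $i\ge1$,
$$(b^i\parallel D);a\;=\;(b;a)\parallel(b^{i+1};a).\tag{4}$$
Neither side has a factor $a$, so (4) is not an instance of Lemma 3 for this counter.

Take $X=a$. Relative to $X$, the processes $u=b$ and $v=b;a$ are tokens. The word of $D;a$ is exceptional, and its hypothesis (H2) reads $D;a=v^2$. Thus $D$ has stem $v$, and $b^i\parallel D$ has stem $u^iv$.

The two sides of (4) correspond to the two orders in which $u^i$ and $v$ can be attached to the empty stem. One use of the commutation law in (R4) exchanges these orders, even when $i$ is exponentially large.

## VIII. Remark

We have not obtained a deterministic polynomial-time algorithm, and the exact complexity remains between P and NP. The base could not simply be computed by the refinement procedures of [6, 9], because their intermediate congruences may satisfy mixed equations that bisimilarity does not. For instance, if only reductions are observed, then $X;X$ and $X\parallel X$ agree for every $X$ of norm $1$. Computing the base of Theorem 3 in polynomial time would make the problem P-complete.

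## Appendix A. Proofs in Section II

### Proof of Lemma 1

(1) Existence follows by induction on the norm. Suppose $\prod P_i^{k_i}=\prod P_i^{l_i}$ is a counterexample to uniqueness of least norm, with the primes listed in nondecreasing norm. Let $j$ be the last index where the exponents differ, and assume $k_j>l_j$. All reducts have unique decompositions.

Suppose $k_i>0$ for some $i<j$, and reduce $P_i$ on the left. This leaves the exponents with index at least $j$ unchanged. On the right, reducing a prime of index above $j$ lowers its exponent, while reducing any other prime does not raise the exponent of $P_j$. So there is no matching reduction.

Suppose $k_i>0$ for some $i>j$. Among the reductions of such primes, choose one that creates the most copies of $P_j$. Again the right side cannot match it.

Otherwise the left side is $P_j^{k_j}$ with $k_j\ge2$, and $P_j$ has exponent $k_j-1$ in every reduct. The right side contains a prime of index below $j$. Reducing that prime shows $l_j=k_j-1\ge1$. Reducing $P_j$ on the right then gives a contradiction.

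(2) The pairs $(P,Q)$ with $P;K=Q;K$ form a bisimulation.

(3) Let $Q_i\ne Q_j$ and $|Q_i|\ge|Q_j|$. Reducing $Q_i$ lowers its exponent, and reducing $Q_j$ does not. Different reducts of a single prime give different products by part 1.

(4) The prime factor that moves must vanish, and exactly one other must remain. ∎

## Appendix B. Proofs in Section III

### A. Proof of Lemma 3

For $k\ge1$, the transitions of $X^k$ are $X^k\to X^{k-1+j}$, one for each transition $X\to X^j$. Hence $X^k;X^m=X^{k+m}$. The pairs $\big((X^lP);X^m,\;X^l(P;X^m)\big)$ now form a bisimulation.

Suppose $P\ne\epsilon$ and $P;X^m=XQ$. Then $Q$ is a successor of $P;X^m$, so $Q=P';X^m$ for some $P'$. The law and cancellation give $P=XP'$. ∎

### B. Proof of Lemma 4

The process $M$ reduces to exactly one process of norm $|G|$, namely $G$. Assume that $G$ is not a power of a process of norm $1$.

A composite whose only reduct is $G$ is a prime power $R^k$ with $G=R^{k-1}R'$. Our assumption gives $R'\ne\epsilon$. So $R$ is the prime factor of $G$ of largest norm, and there is at most one such composite.

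Every composite of norm at least $3$ has a composite reduct. If $|F|\ge2$, then $M$ reduces to a composite $N$ of norm $|G|+2$, whose only composite reduct is $R^k$. This reduction leaves some prime factor untouched, so $R$ divides $N$. Reducing that factor gives a composite reduct containing primes smaller than $R$, a contradiction.

Thus $|F|=1$ and $M=R^k$. If $R\to S$ is not a reduction, then $R^{k-1}S$ is again a composite of the form $F';G$ with $F'\ne\epsilon$. By what we have shown, it equals $R^k$, so $S=R$. ∎

### C. Proof of Lemma 5

Put $M=F;X^m$. It reduces to a composite of norm $m+1$ whose only reduct is $X^m$. This composite is $X^{m+1}$.

Choose a successor $S$ of $X$ that is not a power of $X$. Let $e$ be a process of least norm to which $S$ reduces and which is not a power of $X$. Then $e$ is prime, and its only reduct is $X^{|e|-1}$.

We have $|e|>m$. Otherwise $X^{m+1}$ could first reach norm $m$ at $X^{m-|e|}e$ instead of $X^m$. In particular, $|S|\ge2$.

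**Step 1.** *If $k\ge3$, $0<m'<|e|$ and $e^k=P;X^{m'}$, then $P$ is prime.*

The process $e^k$ reduces only to processes $e^iX^j$. Among these, only powers of $e$ and powers of $X$ have one reduct.

If $P$ is composite, then $P=R^j$ with $j\ge2$, where $R$ is a prime with one reduct $R'$. Thus $R^{j-1};X^{m'}$ is a power of $e$ or of $X$. In the first case $|e|$ divides $|R|$, and hence $m'$, which is impossible.

In the second case $|R|\ge k$, and every nonempty process to which $R^{j-1}$ reduces has one reduct. This forces $j=2$, since otherwise $R^{j-2}R'$ has at least two. The process $(R')^2;X^{m'}$ then has one reduct and lies two reductions below $e^k$. It must be $e^{k-1}$. Hence $|e|=2$ and $m'=1$, which gives the contradiction $2|R|+1=2k$.

**Step 2.** For a derivative $P$ of $M$, define its *width* $w(P)$ as the supremum of all $k$ such that $X^k$ is a derivative of $P$. Width is additive on products, does not increase along transitions, and is positive on nonempty processes. *We show that $w(M)$ is finite.*

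Suppose not. Then $M$ reaches arbitrarily large powers of $X$ while its norm stays above $m$. If $w(X)=1$, every path to such a power has this property. If $w(X)\ge2$, start from $X^{m+1}$ and repeatedly turn one $X$ into $X^2$.

Hence, for all large $k$, both $Xe^k$ and $e^k$ have the form $P;X^m$ with $\epsilon\ne P\in\mathcal E$. They are therefore not letters.

If the first letter of either process is followed by a power $X^{m'}$, then $m'<|e|$. Otherwise the process would reduce to one of norm $m'$ with a factor $e$. For large $k$, such a first letter has a larger norm than every constant, so it is composite.

For $e^k$ this contradicts Step 1. Thus $e^k$ is in case (2) of Lemma 4, and no transition of $e$ increases the norm.

The process $Xe^k$ is not a prime power. Therefore $Xe^k=P;X^{m'}$ with $P$ composite. By Step 1, the reduct $P'$ of $P$ with $P';X^{m'}=e^k$ is prime. So $P=UP'$ with $|U|=1$.

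The transition $Xe^k\to Se^k$ increases the norm and must be matched by some $UP'\to U'P'$. Now $Se^k$ reduces to $e^{k+1}$. By Step 1, the process $U'P'$ therefore reduces to a prime whose norm exceeds $|P'|$. This is impossible when $k$ is so large that $|P'|>|U'|=|S|$.

It follows that $w(X)=1$. Since $X$ reaches $X^{|e|-1}$, we get $|e|=2$ and $m=1$. We also record that a derivative of $X^3$ of width at least $2$ is composite.

**Step 3.** *The process $F$ is prime.*

Write $\varphi P=P;X$, and let $T$ satisfy $\varphi T=X^2$. Since $w(X)=1$, a process $\varphi P$ has width at least $2$ exactly when $T$ is a derivative of $P$.

Suppose $F$ is composite. By reducing it, we may assume that no reduct $P$ of $F$, and no process $P$ to which such a reduct reduces, has both $P$ and $\varphi P$ composite.

*Case $|F|\ge3$.* The process $F$ has a composite reduct $H$, and $\varphi H$ is prime. Thus $\varphi F=X\,\varphi H$. Similarly $F=UG$, where $|U|=1$, the process $G$ is prime and $\varphi G$ is composite.

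Every reduct $G'$ of $G$ satisfies $UG'=H$. Every reduct $H'$ of $H$ satisfies $X\,\varphi H'=\varphi G$. Thus $G$ and $H$ have one reduct each. By Lemma 1(3), we get $H=U^{p+1}$ and $\varphi(U^p)=X^{p+1}$ for some $p\ge1$. Minimality gives $p=1$. Therefore
$$F=TG,\qquad\varphi G=X^3,\qquad\varphi F=X\,\varphi(T^2),$$
with $\varphi(T^2)$ prime.

Consider the transition $\varphi F\to S\,\varphi(T^2)$. Whether $T$ or $G$ matches it, the resulting process has a reduct $T'T$, where $\varphi T'=S_1X$ for a successor $S_1$ of $X$.

Since $\varphi(T'T)$ is a successor of $\varphi(T^2)$, its width is at most $w(\varphi(T^2))$. It therefore cannot arise from $S\,\varphi(T^2)$ by reducing $S$. Hence $\varphi(T'T)=SX^2$. But $T'T$ reduces to $T^2$. So $\varphi(T^2)$ is a derivative of $X^3$ of width at least $2$, and is composite. This is a contradiction.

*Case $|F|=2$.* The composite $\varphi F$ has the reduct $X^2$. Thus $F=TU$ for some $U$ of norm $1$, and $\varphi F=X\,\varphi U$. Put $r=w(\varphi U)$.

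Suppose $r=1$. The successor $S\,\varphi U$ of $\varphi F$ has no successor of width $1$. A matching transition of $F$ leads to $TU'$, or to $T'U$ with $\varphi T'=S_1X$. The former has the successor $U'$. The latter has a successor $PU$ with $\varphi P=S_1$. Neither $U'$ nor $PU$ reaches $T$, so their images have width $1$, a contradiction.

Suppose $r\ge2$. Then $X^{r+1}=\varphi P$ for a derivative $P$ of $TU$. By width, $P$ is a derivative of neither $T$ nor $U$ alone, so it is composite. All nonempty processes to which it reduces have one reduct, so $P=T^r$. Hence $\varphi(T^2)=X^3$.

Let $D$ be the derivative of $T$ with $\varphi D=e^2$. Then $\varphi(D^2)$ is a derivative of $X^3$ of width at least $2$, so it is composite. It has one reduct and norm $7$. It must therefore be $X^7$, although its width is at most $3$. ∎

### D. Proof of Lemma 7

Work in $\mathcal U/X$, and let $\varphi$ be the relabelling of transitions to $\epsilon$ that corresponds to appending $X^m$. It is an isomorphism between the unlabelled transition graphs of $F$ and $\varphi F$. It changes every nonzero norm by the same nonzero amount. We use only these properties, which are symmetric between $F$ and $\varphi F$.

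Call $P$ *double* if both $P$ and $\varphi P$ are composite. Let $L(P)$ be the set of final processes to which $P$ reduces. Then $L(PQ)=L(P)\cup L(Q)$ and $L(\varphi P)=\varphi L(P)$.

**Step 1.** *A product $ee'$ of two final processes is not double.*

Otherwise $\varphi(ee')$ is a composite whose final successors are exactly $\varphi e$ and $\varphi e'$. By Lemma 1(4) it equals $(\varphi e)(\varphi e')$, which has the wrong norm. Symmetrically, the image of a double process is not a product of two final processes.

**Step 2.** *If $F$ is double, then $|L(F)|=1$.*

Take a counterexample of least norm. It reduces through composites to a product of two distinct final processes. By Step 1, at least one reduction is needed. So $F$ has a composite reduct $H$ with $|L(H)|\ge2$, and $\varphi H$ is prime by minimality. Together with the symmetric argument, this gives
$$\varphi F=(\varphi e)(\varphi H),\qquad F=e'G.$$
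Here $e,e'$ are final, $G$ and $\varphi H$ are prime, $H$ and $\varphi G$ are composite, and $|L(G)|,|L(H)|\ge2$.

The only composite reduct of $F$ with a prime image is $H$. By Step 1, the process $G$ is not final. Choose $f\in L(G)\setminus\{e'\}$ and a reduct $G'$ of $G$ with $f\in L(G')$. Minimality gives $H=e'G'$, and also

(a) every nonempty reduct of $G$ other than $G'$ has $L$-set $\{e'\}$.

Symmetrically, $\varphi G=(\varphi e)(\varphi H')$ for a nonempty reduct $H'$ of $H$, and

(b) every nonempty reduct of $H$ other than $H'$ has $L$-set $\{e\}$.

*Suppose $G'\ne H'$.* Since $G'$ is a reduct of $H$, we have $L(G')=\{e\}$, so $e=f\ne e'$. Likewise $L(H')=\{e'\}$. As $H'$ is a reduct of $e'G'$, the factor $G'$ must vanish. Thus $G'=e$ and $H'=e'$.

Now $e'e'$ is a reduct of $F$, and its image is prime by Step 1. So $e'e'=H=e'e$, a contradiction.

*Suppose $G'=H'$.* Let $G''$ be a nonempty reduct of $G'$. Then $e'G''$ is a reduct of $H$, and $\varphi^{-1}((\varphi e)(\varphi G''))$ is a reduct of $G$. If both equal $G'$, then $G'$ is double and $|L(G')|=1$. Otherwise (a) or (b) applies. In every case,
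$$e=e'\quad\text{and}\quad L(G'')=\{e'\}.\tag{5}$$

Since $f\in L(G')$, it follows that $G'=f$. Then $e$ is a reduct of $G$, and $e'e$ is a reduct of $F$ with a prime image. Hence $e'e=H$ and $e=G'=f\ne e'$. By (5), the process $G'$ has no nonempty reduct. Therefore $L(G)=\{e\}$, a contradiction.

**Step 3.** Let $L(F)=\{s\}$. Call $P$ a *part* of $Q$ if it is obtained from $Q$ by repeatedly taking a factor, or the preimage of a factor of the image. Then $Q$ reduces to each of its parts. Also, a transition $P\to P'\ne\epsilon$ of a part lifts to a transition $Q\to Q'$ such that $P'$ is a part of $Q'$.

Suppose $Q$ is double and $L(Q)=\{s\}$. If $Q'$ is double, it shares a prime factor with $Q$, so $L(Q')=\{s\}$ by Step 2. If $Q'$ is not double, it is a part of $Q$ by Lemma 1(4).

By induction, every nonempty derivative of $F$ is a part of a double process with $L$-set $\{s\}$. Every final derivative is therefore $s$. ∎

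### E. Proof of Lemma 8

Let $\mathcal U_1$ be the given universe, and put $\mathcal U_{k+1}=\mathcal U_k/C_k$. Write $;_k$ for sequential composition in $\mathcal U_k$. The token $u$ remains a token in each of these universes.

We prove by induction that $C_k$ is a token of $\mathcal U_k$, and that every $P$ of rank at least $k$ satisfies
$$P=N\,(H;_kC_k),\qquad\sigma_uP=N\,\big((uH);_kC_k\big)\tag{6}$$
for some $N\in\mathcal T_{k-1}$ and $H\in\mathcal U_k$. The first equation restates Definition 1. For $k=1$, the second is the definition of $\sigma_u$.

Assume the assertion for $k$. Then $C_{k+1}=u;_kC_k$. It is $C_k$-free by Lemma 3 and is a token of $\mathcal U_{k+1}$. In particular, it is prime.

No element of $C_{k+1}\mathcal T_k$ has a transition into $\mathcal T_{k-1}$. An element of $\mathcal T_k\setminus\mathcal T_{k-1}$ has one only if it lies in $C_k\mathcal T_{k-1}$. So rank at least $k+1$ implies rank at least $k$.

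Let $P$ have rank at least $k+1$. In (6), write $H=C_k^jH_0$ with $H_0$ being $C_k$-free. Then $H_0\ne\epsilon$, and Lemma 3 gives
$$P=NC_k^j\,(H_0;_kC_k),\qquad\sigma_uP=NC_k^j\,\big((uH_0);_kC_k\big).$$

In $\mathcal U_{k+1}$, appending $C_k$ only relabels transitions to $\epsilon$, and it takes $u$ to $C_{k+1}$. Thus $H_0=H_1;_{k+1}u$ for some $H_1$. By Lemma 3, we have $uH_0=(uH_1);_{k+1}u$. This proves (6) for $k+1$.

By (6), the process $\sigma_uP$ has rank at least $k$, and $\sigma_u$ commutes with multiplication by $\mathcal T_{k-1}$. By Lemma 3, it also commutes with multiplication by $C_k$. ∎

### F. Proof of Lemma 9

A largest $k$ exists because a process of rank at least $k$ reduces to $C_k$. By (6) and Lemma 3, we can write $Q=NP$ with $N\in\mathcal T_k$ and $P=H;_kC_k$, where $H$ is $C_k$-free. If $H=\epsilon$, then $P=C_k$, and $\sigma_u^iP=C_{k+i}$ is prime.

Let $H\ne\epsilon$. Suppose $\sigma_u^iP=(u^iH);_kC_k$ is composite for some $i\ge1$. By Lemma 7, the only final derivative of $u^iH$ in $\mathcal U_{k+1}$ is $u$. Then $Q$ has rank at least $k+1$, a contradiction.

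The process $P$ has no chain factor of length at most $k$. In particular, $v\nmid P^\circ$. It is not a product of longer chains, again by the maximality of $k$.

Finally, suppose $P=\sigma_uP_1$. The reduct $P_1$ has rank at least $k$ or lies in $\mathcal T_{k-1}$. In the first case $Q=\sigma_u(NP_1)$, contrary to $u\nmid Q^\circ$. In the second case, Lemma 8 applied to the longest chain of $P_1$ shows that $P$ is a product of chains. Both are impossible. ∎

### G. Proof of Lemma 10

Call $G$ *$v$-wide* if $G;v$ has at least two prime factors other than $v$, and define *$u$-wide* symmetrically. Put $D_k=v^{k-1};u$. Lemma 9 has the following consequence, which also holds with $u$ and $v$ exchanged.

$(*)$ *If $uG$ is $v$-wide, then so is $G$, and $G;v$ has a factor $C_i$ with $i\ge2$. Moreover, $(uG);v$ has rank at least $2$. Hence its only nonempty $v$-free derivative with a transition to a power of $v$ is $C_2$.*

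Let $G$ have least norm among the processes that are wide in both senses. By $(*)$ and Lemma 3, neither $u$ nor $v$ divides $G$. So no factor of $G;u$ or of $G;v$ is final, and all their reducts are composite.

Every reduct of $G$ loses one of the two properties. By symmetry, assume that a reduct $G'$ is not $u$-wide. Then $G;u=F_1F_2$ with primes $F_i=G_i;u$, where $F_1$ has a reduct $u^p$ with $p\ge1$, and $G'=u^pG_2$.

*Case 1: $F_2$ also has a reduct that is a power of $u$.* Then $G_2$ has a reduct $u^q$. Being $u$-free, $G_2$ is prime.

If $G_2\ne v$, then $G';v$ is a $v$-free composite. By $(*)$, so is $G_2;v$. But $G_2;v$ has the prime reduct $C_{q+1}$, contrary to Lemma 1(4). Hence $G_2=v$, and likewise $G_1=v$.

Thus $G;u=D_2^2$, and the only reduct of $G$ is $uv$. Then $G;v$ is a prime power with reduct $vC_2$, so it equals $C_2^2$. The labels of the transitions of $G$ are therefore exactly those of $v$, and also exactly those of $u$. This gives $u=v$, a contradiction.

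*Case 2: $F_2$ has no such reduct.* Any reduction $F_2\to F_2'$ gives a reduct $G''$ of $G$ that is $u$-wide, and therefore not $v$-wide. So $G;v=P_1P_2$ with primes $P_i=H_i;v$, where $P_1$ has a reduct that is a power of $v$. By the symmetric form of Case 1, the prime $P_2$ has none.

The token $v$ divides $G''$, and $G'';u=F_1F_2'$. By $(*)$ we get $F_1=D_2$. Symmetrically, $P_1=C_2$. Hence $G'=uG_2$ and $G''=vH_2$. In particular, $G_2$ has only one reduct, say $G_2'$.

A reduction of $P_2$ leads to $G';v$. Thus $G'$ is $v$-wide and $C_2$ divides $G';v$. By $(*)$ and Lemma 1(3), we have $G_2;v=C_i^j$ with $i,j\ge2$. Lemma 8 gives $G';v=C_i^{j-1}C_{i+1}$, so $i=2$.

Symmetrically, $H_2;u=D_2^l$ with $l\ge2$, and $G'';u=D_2^{l-1}D_3$. Consequently
$$G_2';v=C_2^{j-1}v,\qquad G_2';u=D_2^{l-2}D_3.$$
If $l=2$, the second equation gives $G_2'=v^2$, contradicting the first. So $l\ge3$, and symmetrically $j\ge3$. Then $G_2'$ is wide in both senses and has a smaller norm than $G$. ∎

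### H. Proof of Theorem 2

We keep the notation of the proof of Lemma 7. Let $s$ be the unique final derivative of $F$, and put $B=\varphi s$. It suffices to show that $s$ is a token. Then $F$ and $\varphi F$ have a common stem, and Lemmas 3 and 10 show that $s$ or $B$ divides it.

Every nonempty derivative of $s$ reduces to $s$. Hence all reductions of $s$ lead to $\epsilon$, and any successor other than $\epsilon$ and $s$ has a larger norm than $s$.

Reduce $F$ to a double process of least norm, again called $F$. It reduces through composites to $s^2$, which is not double. So $\varphi F=B\,\varphi H$, where $H$ is the only composite reduct of $F$. Symmetrically $F=sD$, where $\varphi D$ is the only composite reduct of $\varphi F$.

Thus $D$ and $H$ have one reduct each. By Lemma 1(3), we get $H=s^{p+1}$ and $\varphi(s^p)=B^p$ for some $p\ge1$. Minimality gives $p=1$. With $C=\varphi(s^2)$, we obtain
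$$\varphi D=B^2,\qquad\varphi(sD)=BC.$$

Suppose $s$ has a transition of negative weight, and let $\mathcal S$ be the set of its successors under the label of that transition. Matching transitions in the last equation shows that, for each $S\in\mathcal S$, there are $S_1,S_2\in\mathcal S$ with
$$\varphi(SD)\in\{(\varphi S_1)\,C,\;\;B\,\varphi(sS_1)\},\tag{7}$$
$$(\varphi S)\,C\in\{\varphi(S_2D),\;\;\varphi\big(s\,\varphi^{-1}(B\,\varphi S_2)\big)\}.\tag{8}$$

Now delete all transitions of nonpositive weight from all processes, keeping the same names. This operation preserves norms and products and commutes with $\varphi$, so (7) and (8) remain true. The processes $s$ and $B$ become distinct tokens $u$ and $v$, with $C=C_2$ and $D=D_2$. The map $\varphi$ takes $G;u$ to $G;v$.

No $S\in\mathcal S$ is a power of $u$. Otherwise the left side of (8) is $C_iC_2$ with $i\ge2$, which is $v$-free. The second alternative in (8) has a factor $v$. So does the first if $S_2$ is a power of $u$. If $S_2$ is not such a power, the first alternative contradicts Lemma 10. Symmetrically, no $\varphi S$ is a power of $v$.

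Lemma 10 now excludes the first alternative in (7). For a $u$-ending process $P$, let $\beta(P)$ be the exponent of $v$ in its stem. The second alternative in (7) gives
$$i:=\beta(SD)=\beta(S_1)+1.$$

By Lemma 9 for the pair $(v,u)$, we have $SD=N\,\sigma_v^iP$ with $\sigma_v^iP$ prime. Since $SD$ has two prime factors other than $u$, the product $N$ contains a chain of length at least $2$. Hence $P$ has rank at least $2$, and $\sigma_v^iP\ne D$.

So $N=DN'$ for some $N'$, and Lemma 8 gives $S=\sigma_v^i(N'P)$. Therefore $\beta(S)\ge i>\beta(S_1)$. Choosing $S\in\mathcal S$ with $\beta(S)$ least gives a contradiction. ∎
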